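\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\title{The Exact Price of Delegating to Multiple Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case cost of \emph{multi-agent delegation} without money, in the model of Hajiaghayi, Rezaei and Shin (EC'23). Suppose that no agent holds the principal's best solution with probability more than $\alpha$. We give a deterministic Bayesian mechanism with dominant strategies that obtains a $1/(1+\alpha)$ fraction of the first-best utility in every Bayes--Nash equilibrium. For every $\alpha$, no mechanism, even a randomized one, guarantees more. For $n$ symmetric agents the optimal fraction is exactly $n/(n+1)$. This closes the gap between $1-O(\log n/n)$ and $1-\Omega(1/n)$ left by Bechtel and Dughmi (AAMAS'25). A prior-independent mechanism obtains $1-\alpha$, which is optimal for $\alpha\le 1/2$. Both mechanisms let the leading agent revise his proposal once. Under complete information the same guarantees hold without the revision. Under incomplete information, mechanisms that take only one proposal from each of $n$ symmetric agents lose a $\Theta(\log n/n)$ fraction.
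\end{abstract}

\section{Introduction}\label{sec:intro}

A principal who cannot search for solutions herself may ask several agents to search for her. Each agent wants one of his own solutions adopted, and he may rank them differently from her. If she cannot pay for quality, she can influence him only through the rule by which she selects a proposal.

For example, consider a city that will commission one building at a fixed fee. Each architectural firm has a few designs, and the design that does most for a firm's reputation need not be the one that suits the city. The city can judge any design it is shown, but a firm can leave a design in the drawer. How close can the city come to the best design that any firm holds?

With one agent, Kleinberg and Kleinberg~\cite{KK} showed that the answer is one half. Hajiaghayi, Rezaei and Shin~\cite{HRS} introduced the problem with $n$ agents. They showed that one half is still the worst case, since one agent may dominate the rest. They also showed that symmetric agents who observe one another's solutions can be made to compete without any knowledge of the prior. For symmetric agents with private information, Bechtel and Dughmi~\cite{BD} placed the optimal fraction between $1-O(\log n/n)$ and $1-\Omega(1/n)$, and asked whether the gap can be closed.

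We close it, and we remove the symmetry assumption. The relevant parameter is the \emph{concentration} $\alpha$, the largest probability with which any one agent holds the best solution. Symmetric agents have $\alpha\le 1/n$.
\begin{enumerate}
\item In the incomplete information setting, the optimal guarantee of a \textbf{Bayesian mechanism} (BM) is exactly $1/(1+\alpha)$, and exactly $n/(n+1)$ for symmetric agents. Our mechanism attains it in every equilibrium, for arbitrary distributions and agent utilities.
\item A \textbf{prior-independent mechanism} (PIM) guarantees $1-\alpha$ in every equilibrium. This is optimal for $\alpha\le1/2$.
\item In the complete information setting, single-proposal mechanisms attain both guarantees. In the incomplete information setting they cannot, and the logarithmic loss in~\cite{BD} is necessary for them.
\end{enumerate}

Section~\ref{sec:overview} summarizes the results, Section~\ref{sec:related} discusses related work, and Section~\ref{sec:setup} gives the model. Sections~\ref{sec:complete} and~\ref{sec:incomplete} treat complete and incomplete information, and Section~\ref{sec:cost} treats examination cost. The proofs are in Appendix~\ref{sec:proofs}.

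\section{Overview of results}\label{sec:overview}

Let $X_i$ be the principal's utility for the best solution of agent $i$, let $F_i$ be its c.d.f., and let $\opt=\E[\max_iX_i]$. We state guarantees as fractions of $\opt$. Their reciprocals are the multiplicative prices of anarchy of~\cite{HRS}. Table~\ref{tab} compares them with earlier bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Information & Mechanism, agents & Earlier & This paper\\
\midrule
Complete & BM, general & $1/2$ \cite{HRS} & $1/(1+\alpha)$\\
 & PIM, general & additive loss $\E[X_{(1)}-X_{(2)}]$ \cite{HRS} & $1-\alpha$\\
 & PIM, symmetric & additive loss $L(1-\frac1n)^{n-1}$ \cite{HRS} & $1-1/n$\\
\midrule
Incomplete & BM, general & $1/2$ \cite{HRS} & $1/(1+\alpha)$, tight\\
 & BM, symmetric & $1-O(\log n/n)$ \cite{BD} & $n/(n+1)$, tight\\
 & PIM, general & none & $1-\alpha$, tight for $\alpha\le\frac12$\\
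 & One proposal, symmetric & $1-O(\log n/n)$ \cite{BD} & $1-\Theta(\log n/n)$\\
\bottomrule
\end{tabular}
\caption{Summary of results. $X_{(1)}$ and $X_{(2)}$ are the two largest $X_i$, and $L$ bounds the principal's utility.}
\label{tab}
\end{table}

\subsection{Contributions and techniques}

\paragraph{The mechanism.}
Each agent submits one solution, and the principal ranks the submissions by a score. The leader may then replace his submission by any other solution of his that would also have led. As in a second-price auction, his own bid does not affect the bar he must clear, so he loses nothing by showing his best solution first.

\paragraph{The prior-independent guarantee.}
The earlier analysis credits the principal with $X_{(2)}$, the value of the bar. This can be far below $X_{(1)}$. But the leader can lower the outcome only if he holds another solution above the bar. Since his solutions are independent, we can bound the probability of this event (Lemma~\ref{lem:loss}), and the total loss is at most an $\alpha$ fraction.

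\paragraph{The Bayesian guarantee.}
The same bound shows that the right score is the \emph{virtual value}
\[
\varphi_i(v)=v-\int_v^\infty\frac{1-F_i(t)}{F_i(t)}\,dt .
\]
With this score the principal obtains at least $V=\E[\max_i\varphi_i(X_i)^+]$. The main step is the inequality $(1+\alpha)V\ge\opt$. The virtual values may rank the agents differently from the true values, and we compare the two rankings by a submodularity argument (Lemma~\ref{lem:key}). We also show that, for given finitely supported $F_1,\dots,F_n$, the quantity $V$ is exactly the best worst-case utility of a deterministic dominant-strategy mechanism.

\section{Related work}\label{sec:related}

The theory of delegation without transfers goes back to Holmstr\"om~\cite{Hol}, and the discrete model to Armstrong and Vickers~\cite{AV}. Kleinberg and Kleinberg~\cite{KK} related it to prophet inequalities. Our hard instances adapt the usual pair from that literature, a safe solution and a rare valuable one. Single-agent delegation with combinatorial constraints is studied in~\cite{BD21,BHKS,ABHM}. Guo and Shmaya~\cite{GS} study randomized single-agent mechanisms without a prior.

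The closest works are~\cite{HRS} and~\cite{BD}. Lemma~\ref{lem:nash} is the equilibrium argument of \cite[Theorem~5.1]{HRS}, with scores in place of values. Bechtel and Dughmi~\cite{BD} define \emph{Myerson-type mechanisms}, prove that they are truthful, and raise the question of their optimality, although their own guarantees come from threshold mechanisms. Our resubmission mechanism is a two-round form of a Myerson-type mechanism. The choice of scores, the guarantees, their validity in all equilibria, and the matching bounds are our contribution. The pattern of bounding utility by virtual surplus is due to Myerson~\cite{Mye}, and the constraints in the proof of Lemma~\ref{lem:key} are of the kind studied by Border~\cite{Bor}.

Our results limit the scope of two earlier statements. First, \cite[Theorem~4.11]{HRS} reduces all mechanisms to single-proposal mechanisms, and \cite{BD} quotes it in the incomplete information setting. Theorems~\ref{thm:main} and~\ref{thm:single} show that the reduction fails in that setting. Second, \cite[Theorem~6.4]{HRS} states that every PIM can lose almost everything under incomplete information, even with symmetric agents. Its proof analyzes the single-proposal mechanism, and Theorem~\ref{thm:main} shows that the conclusion does not extend to all PIMs.

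\section{Problem setup}\label{sec:setup}

\paragraph{Multi-agent delegation.}
Agent $i\in[n]$ makes $k_i$ draws $\om_{i,j}\sim D_{i,j}$ from a space $\Omega$. All draws are independent. A draw is either a solution $\om$, with utilities $x(\om)>0$ for the principal and $y_i(\om)>0$ for its owner, or the null outcome $\perp$, which is worth zero to everyone. No relation between $x$ and $y_i$ is assumed. We call $x(\om)$ the \emph{value} of $\om$.

Let $S_i$ be the set of solutions of agent $i$, and let $X_i$ be the largest value in $S_i$, with $X_i=0$ if $S_i$ is empty. Put $X_{\max}=\max_iX_i$, and assume $0<\opt=\E[X_{\max}]<\infty$. At most one solution is adopted. Its owner \emph{wins}, and the other agents receive zero. We write $\alg$ for the principal's realized utility.

\paragraph{Mechanism.}
A mechanism is a finite, possibly randomized protocol in which agents send messages and submit solutions. It ends by adopting a submitted solution or $\perp$. An agent can submit only solutions that he holds, and he cannot prove that he lacks one. Thus an agent holding $S$ can imitate an agent holding any subset of $S$. We consider only mechanisms in which best responses exist. A BM may depend on the distributions, and a PIM may not.

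\paragraph{Information structure.}
Under \emph{complete information}, the agents observe all draws and play a possibly mixed Nash equilibrium for each realization. Under \emph{incomplete information}, each agent observes only his own draws. The agents then play a Bayes--Nash equilibrium (BNE), in which every type best-responds. We make no assumption on how an indifferent agent behaves.

\subsection{Further preliminaries}

\begin{definition}[Concentration]
Let $B_i$ be the event that $X_i=X_{\max}>0$ and $i$ comes first, among the agents attaining the maximum, in a uniformly random order. The \emph{concentration} of the instance is $\alpha=\max_i\P[B_i]$. The agents are \emph{symmetric} if $F_1=\dots=F_n$. In that case $\alpha\le1/n$.
\end{definition}

This notion of symmetry includes those of~\cite{HRS} and~\cite{BD}.

Fix nondecreasing \emph{scores} $s_i:[0,\infty)\to[-\infty,\infty)$ with $s_i(0)\le0$, and an order $\pi$ of the agents, either fixed or uniformly random. A value $v$ is \emph{eligible} for agent $i$ if $s_i(v)>0$. Bids are ranked by score, with ties broken by $\pi$. An agent who submits nothing bids $0$. Given the other bids $b_{-i}$, let $W_i(b_{-i},\pi)$ be the set of eligible values with which agent $i$ would rank first. This set is upward closed.

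\begin{definition}[Score mechanisms]
In both mechanisms below, the agents simultaneously submit at most one solution each, and its value is the agent's bid. The agent with the highest-ranked eligible bid is the \emph{leader}. If there is no leader, $\perp$ is adopted.
\begin{itemize}
\item The \emph{single-proposal mechanism} announces $\pi$ before the bids and adopts the leader's submission.
\item The \emph{resubmission mechanism} draws $\pi$ after the bids. The leader $i$ is told $W_i(b_{-i},\pi)$ and may replace his submission by any of his solutions with value in this set. His final submission is adopted.
\end{itemize}
\end{definition}

The next definition lets us treat both information settings at once.

\begin{definition}[Conforming outcome]
A random outcome \emph{conforms} to the scores if there are random variables $b_j\in[0,X_j]$ such that $(S_1,b_1),\dots,(S_n,b_n),\pi$ are independent and the following holds almost surely, with $W_i=W_i(b_{-i},\pi)$. Agent $i$ wins if and only if $X_i\in W_i$, and in that case $\alg\in W_i$.
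\end{definition}

Since $b_j\le X_j$, the agent who wins in a conforming outcome is the one with the highest-ranked eligible $X_i$. Nobody wins if no $X_i$ is eligible.

Put $r_i(t)=(1-F_i(t))/F_i(t)$, with $r_i(t)=\infty$ when $F_i(t)=0$. The two lemmas below are used for both BM and PIM.

\begin{lemma}\label{lem:loss}
In a conforming outcome, for every $i$ and every $t\ge0$ with $F_i(t)>0$,
\begin{equation}\label{eq:loss}
\P[i\text{ wins},\ X_i>t,\ \alg\le t]\ \le\ r_i(t)\,\P[i\text{ wins},\ X_i\le t].
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:quad}
Let $Q\in[0,1]$, and let $e_i,z_i\ge0$ satisfy $e_i+z_i\le\alpha$, $\sum_ie_i\le1-Q$ and $\sum_iz_i\le Q$. Then $\sum_ie_iz_i\le\alpha Q(1-Q)$.
\end{lemma}

\section{Complete information}\label{sec:complete}

\begin{lemma}\label{lem:nash}
Under complete information, every Nash equilibrium of the single-proposal mechanism has a conforming outcome, with $b_j=X_j$.
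\end{lemma}

It therefore suffices to analyze conforming outcomes.

\subsection{Bayesian mechanism}

Define
\[
\varphi_i(v)=v-\int_v^\infty r_i(t)\,dt,\qquad V=\E\Big[\max_i\varphi_i(X_i)^+\Big].
\]
The integral term accounts for the more valuable solutions that the agent can withhold once a solution of value $v$ is acceptable.

\begin{theorem}\label{thm:bayes}
With scores $s_i=\varphi_i$ and any order $\pi$, every conforming outcome satisfies
\[
\E[\alg]\ \ge\ V\ \ge\ \frac{\opt}{1+\alpha}.
\]
\end{theorem}

The first inequality follows by integrating~\eqref{eq:loss}. For the second, we apply the next lemma to the events $A_i=\{\varphi_i(X_i)>c\}$ and integrate over $c$. The lemma allows any dependence between the events $A_i$ and the events $B_j$.

\begin{lemma}\label{lem:key}
Let $A_1,\dots,A_n$ be independent events. Let $B_1,\dots,B_n$ be disjoint events, each of probability at most $\alpha$. Then
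\[
\sum_i\Big(\P[A_i\cap B_i]+\P[A_i]\,\P[B_i\setminus A_i]\Big)\ \le\ (1+\alpha)\,\P\Big[\bigcup_iA_i\Big].
\]
\end{lemma}

\subsection{Prior-independent mechanism}

Without a prior, we rank solutions by their values. The guarantee then holds at every level.

\begin{theorem}\label{thm:pim}
With scores $s_i(v)=v$ and uniformly random $\pi$, every conforming outcome satisfies
\[
\P[\alg>t]\ \ge\ (1-\alpha)\,\P[X_{\max}>t]\qquad\text{for all }t\ge0 .
\]
Hence $\E[\alg]\ge(1-\alpha)\opt$. If the agents are symmetric and $b_j=X_j$ for all $j$, both bounds hold with $1-1/n$ in place of $1-\alpha$ for every fixed $\pi$.
\end{theorem}

\begin{corollary}
Under complete information, there is a single-proposal BM with price of anarchy at most $1+\alpha$. For $\alpha<1$, there is a single-proposal PIM with price of anarchy at most $1/(1-\alpha)$.
\end{corollary}

For symmetric agents this PIM is the mechanism of~\cite{HRS}. If values lie in $[0,L]$, its additive loss is therefore at most $L/n$. The bound $L(1-1/n)^{n-1}$ of \cite[Theorem~5.11]{HRS} stays above $L/e$ for all $n$.

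\section{Incomplete information}\label{sec:incomplete}

Call an agent \emph{truthful} in the resubmission mechanism if he first submits a solution of value $X_i$ and, when he leads, ends with his favorite solution among those with value in $W_i$.

\begin{lemma}\label{lem:bne}
In the resubmission mechanism, truthful play is a dominant strategy, and every BNE has a conforming outcome.
\end{lemma}

Combining this lemma with Theorems~\ref{thm:bayes} and~\ref{thm:pim} gives our main result.

\begin{theorem}\label{thm:main}
Under incomplete information, the following hold in every BNE of the resubmission mechanism.
\begin{enumerate}
\item With scores $\varphi_i$ and a fixed order, $\E[\alg]\ge\opt/(1+\alpha)$. This mechanism is deterministic and depends only on $F_1,\dots,F_n$.
\item With scores $s_i(v)=v$ and a random order, $\E[\alg]\ge(1-\alpha)\opt$. This mechanism is prior-independent.
\end{enumerate}
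For symmetric agents the guarantees are at least $n/(n+1)$ and $1-1/n$, respectively.
\end{theorem}

The Bayesian guarantee cannot be improved, even if the principal knows the agents' utilities, randomizes, and selects the equilibrium.

\begin{theorem}\label{thm:tight}
Fix $n\ge1$ and $\delta>0$.
\begin{enumerate}
\item For every $\alpha\in(0,1]$, there is an instance of concentration $\alpha$ in which every BNE of every mechanism has $\E[\alg]\le(\frac1{1+\alpha}+\delta)\opt$.
\item There is a symmetric instance in which every BNE of every mechanism has $\E[\alg]\le(\frac n{n+1}+\delta)\opt$. For any $k\ge2$, it can be chosen so that each agent makes $k$ i.i.d.\ draws.
\end{enumerate}
\end{theorem}

The virtual values are also optimal for each individual profile of distributions, in the following sense. Here and below, a deterministic dominant-strategy mechanism is evaluated at a fixed profile of pure dominant strategies.

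\begin{theorem}\label{thm:myerson}
Let $F_1,\dots,F_n$ have finite supports. There is an instance with $X_i\sim F_i$ in which every deterministic dominant-strategy mechanism has $\E[\alg]\le V$.
\end{theorem}

For prior-independent mechanisms, we let $\Omega$ contain a solution for every pair of positive utilities, and we give each agent two draws.

\begin{theorem}\label{thm:pimtight}
\begin{enumerate}
\item Suppose that a PIM obtains $\rho\cdot\opt$ on all instances of concentration at most $\alpha$, either in every BNE or at a fixed profile of dominant strategies. Then $\rho\le\max\{1-\alpha,1/2\}$. If the PIM is deterministic, then $\rho\le1-\alpha$.
\item No deterministic dominant-strategy PIM guarantees more than $1-1/n$ on all symmetric instances.
\end{enumerate}
\end{theorem}

The second bound is attained by truthful play with a fixed order, by the last assertion of Theorem~\ref{thm:pim}.

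\begin{remark}
The value $1/2$ is attained in dominant strategies if the principal can evaluate the agents' utilities. This adapts an idea of Guo and Shmaya~\cite{GS}. Let the agents submit sets of solutions. Let $h$ be the submitted solution of largest value, with ties broken by a fixed order of the agents. Let $i$ be its owner and $f$ his favorite among those he submitted. Adopt $h$ with probability $1/2$ and $f$ with probability $(1-y_i(h)/y_i(f))/2$. Agent $i$ then receives $y_i(f)/2$ in expectation. Hence submitting everything is dominant, and the principal receives at least $\opt/2$.
\end{remark}

We next show that one proposal per agent is not enough. A \emph{one-proposal mechanism} is one in which the agents act simultaneously, and each agent's only action is to submit at most one solution. The selection rule is arbitrary and may be randomized. This class contains the single-proposal mechanisms of~\cite{HRS,BD}.

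\begin{theorem}\label{thm:single}
There are symmetric instances with $n$ agents in which every BNE of every one-proposal mechanism has
\[
\E[\alg]\le\Big(1-\frac{\ln n-\ln\ln n-o(1)}{n}\Big)\opt\qquad(n\to\infty).
\]
\end{theorem}

Thus the guarantee $1-O(\log n/n)$ of~\cite{BD} has the optimal order for the class of mechanisms used there.

Finally, for symmetric agents the principal needs to know only the number $\opt$. The same is true in the \emph{shuffled} model of~\cite{BD}, where each draw in a pool of independent draws is given to an independent, uniformly random agent. The guarantee proved there for this model is also $1-O(\log n/n)$.

\begin{proposition}\label{prop:threshold}
Let $s_i(v)=v-\opt/(n+1)$, and fix $\pi$. For symmetric agents, and in the shuffled model, truthful play in the resubmission mechanism gives $\E[\alg]\ge\frac n{n+1}\opt$.
\end{proposition}

For $n=1$ this threshold is the half-mean threshold from prophet inequalities~\cite{KW}.

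\section{Examination cost}\label{sec:cost}

So far the principal has examined every bid. Suppose instead that she treats bids as unverified claims and examines only the final submission. She adopts $\perp$ if that submission is not a solution of the leader with value in $W_i$. Whatever agent $i$ claims, he cannot obtain more than his favorite solution with value in $W_i$, and truthful play obtains it. This proves the following.

\begin{corollary}
The guarantees of Theorem~\ref{thm:main} are attained in a dominant-strategy equilibrium with a single examination.
\end{corollary}

False claims may create other equilibria, so the corollary concerns truthful play only. The two rounds can also be merged by having each agent report his whole list, which gives a Myerson-type mechanism in the model of~\cite{BD}. The proof of Theorem~\ref{thm:tight} uses only imitation, so it applies in that model as well. The agent-symmetric delegation gap of~\cite{BD} is therefore exactly $n/(n+1)$.

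\section{Conclusion}

With private information, the worst-case price of delegation is $1+\alpha$. It is attained by a deterministic mechanism in all of its equilibria, and giving up the prior costs only a further $\alpha^2/(1+\alpha)$ fraction of $\opt$. Two questions are not settled here. For randomized PIMs restricted to symmetric instances, we know only that the optimal guarantee lies between $1-1/n$ and $n/(n+1)$. Under complete information we do not claim that our guarantees are optimal, since a general mechanism can ask the agents about one another's solutions.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:loss}}\label{pf:loss}

Fix a set $J\subseteq(0,t]$, and let $H$ be the event that some draw of agent $i$ has value in $J$. Put $h_j=\P[x(\om_{i,j})\in J]$ and $f_j=\P[x(\om_{i,j})\le t]>0$. By independence,
\[
\P[H]=1-\prod_j(1-h_j)\ \le\ 1-\prod_j\Big(1-\frac{h_j}{f_j}\Big)=\P[H\mid X_i\le t].
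\]
Subtracting $\P[H,\,X_i\le t]$ from both sides gives
\begin{equation}\label{eq:neg}
\P[H,\ X_i>t]\ \le\ r_i(t)\,\P[H,\ X_i\le t].
\end{equation}
Now condition on $W_i$, which is independent of $S_i$, and take $J=W_i\cap(0,t]$. If $i$ wins and $\alg\le t$, then $H$ occurs. If $H$ occurs, then $X_i\in W_i$ because $W_i$ is upward closed, so $i$ wins. Averaging~\eqref{eq:neg} over $W_i$ proves~\eqref{eq:loss}. \qed

\subsection{Proof of Lemma~\ref{lem:quad}}

This is a form of Milne's inequality. We have
\[
(e+z)\big(Q^2e+(1-Q)^2z\big)-ez=\big(Qe-(1-Q)z\big)^2\ge0 .
\]
Hence $e_iz_i\le\alpha\big(Q^2e_i+(1-Q)^2z_i\big)$. The sum over $i$ is at most $\alpha\big(Q^2(1-Q)+(1-Q)^2Q\big)=\alpha Q(1-Q)$. \qed

\subsection{Proof of Lemma~\ref{lem:nash}}

Fix the draws, the order $\pi$, and a mixed Nash equilibrium. If no solution is eligible, there is nothing to prove. Otherwise, let $i$ be the unique agent with $X_i\in W_i(X_{-i},\pi)$. He can win for certain, so his equilibrium utility is positive.

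If an agent has positive utility, every bid in his support is eligible and wins with positive probability. Two agents cannot both have this property, since the lowest-ranked bid in their two supports never wins. So every other agent has utility zero, and $i$ wins almost surely.

Suppose that a bid in the support of $i$ lies outside $W_i(X_{-i},\pi)$. It is eligible, so the best solution of some $j\ne i$ outranks it. With positive probability, $i$ makes this bid and it outranks all other bids. Agent $j$ would then obtain positive utility by submitting his best solution, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:key}}

Put $a_i=\P[A_i]$ and $\alpha_i=\P[B_i]$. The function
\[
f(T)=\P\Big[\bigcup_{i\in T}A_i\Big]=1-\prod_{i\in T}(1-a_i)
\]
is monotone and submodular. Write $w(T)=\sum_{i\in T}w_i$, and let
\[
P=\{w\in\mathbb R^n:\ 0\le w_i\le\alpha_i\text{ for all }i,\ \ w(T)\le f(T)\text{ for all }T\subseteq[n]\}.
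\]
Since the $B_i$ are disjoint, the vector $(\P[A_i\cap B_i])_i$ lies in $P$. The left side of the lemma is the value at this vector of
\[
G(w)=\sum_i\big(w_i+a_i(\alpha_i-w_i)\big).
\]
The function $G$ is nondecreasing in each coordinate. It thus suffices to bound $G(w)$ when $w$ is a coordinatewise maximal point of $P$.

Call $T$ tight if $w(T)=f(T)$. By submodularity, a union of tight sets is tight. Let $T$ be the largest tight set, which may be empty. Every $i\notin T$ has $w_i=\alpha_i$, since otherwise $w_i$ could be increased.

Put $Q=1-f(T)$. For $i\in T$, put $z_i=\alpha_i-w_i$ and
\[
e_i=f(T)-f(T\setminus\{i\})=a_i\prod_{j\in T\setminus\{i\}}(1-a_j)\ \ge\ a_iQ .
\]
Tightness gives $w_i=f(T)-w(T\setminus\{i\})\ge e_i$. Consequently
\[
e_i+z_i\le\alpha_i\le\alpha,\qquad \sum_{i\in T}e_i\le w(T)=1-Q,\qquad \sum_{i\in T}z_i\le1-w(T)=Q .
\]
Lemma~\ref{lem:quad} yields $Q\sum_{i\in T}a_iz_i\le\alpha Q(1-Q)$. If $Q>0$, it follows that $\sum_{i\in T}a_iz_i\le\alpha f(T)$. If $Q=0$, the same holds because every $z_i$ is zero. Therefore
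\[
G(w)=w([n])+\sum_{i\in T}a_iz_i\ \le\ f([n])+\alpha f(T)\ \le\ (1+\alpha)f([n]).\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:bayes}}

Let $m_i=\inf\{t\ge0:F_i(t)>0\}$, so that $X_i\ge m_i$ almost surely. The function $\varphi_i$ equals $-\infty$ below $m_i$. Since $\E[X_i]<\infty$, it is finite above $m_i$. There it is strictly increasing and locally absolutely continuous, with $\varphi_i'=1+r_i=1/F_i$ almost everywhere, and it tends to infinity. By monotone convergence it is right-continuous at $m_i$.

Let $\tau_i=\inf\{v\ge0:\varphi_i(v)>0\}$. Then $\tau_i\ge m_i$ and $\varphi_i(\tau_i)\ge0$. Moreover, $\varphi_i(\tau_i)>0$ is possible only if $\tau_i=m_i$.

\paragraph{Bounding the principal's utility by $V$.}
For $t>\tau_i$ we have $F_i(t)>0$, and Lemma~\ref{lem:loss} gives
\begin{equation}\label{eq:level}
\P[i\text{ wins},\ \alg>t]\ \ge\ \P[i\text{ wins},\ X_i>t]-r_i(t)\,\P[i\text{ wins},\ X_i\le t].
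\end{equation}
When $i$ wins, $X_i\ge\alg\ge\tau_i$. So \eqref{eq:level} also holds for $t<\tau_i$, with the convention $\infty\cdot0=0$. Integrating over $t$ gives
\[
\E[\alg\,\IND[i\text{ wins}]]\ \ge\ \E\Big[\Big(X_i-\int_{X_i}^\infty r_i(t)\,dt\Big)\IND[i\text{ wins}]\Big]=\E[\varphi_i(X_i)\IND[i\text{ wins}]].
\]
All terms are finite, because the inner integral is less than $X_i$ when $i$ wins. An agent with the largest $\varphi_i(X_i)$ wins whenever this maximum is positive. Summing over $i$ gives $\E[\alg]\ge V$.

\paragraph{Comparing $V$ with $\opt$.}
For $c\ge0$, let $A_i(c)=\{\varphi_i(X_i)>c\}$. These events are independent across $i$, and $V=\int_0^\infty\P[\bigcup_iA_i(c)]\,dc$. Put $\alpha_i=\P[B_i]$ and
\[
g_i(c)=\P[A_i(c)\cap B_i]+\P[A_i(c)]\,\P[B_i\setminus A_i(c)].
\]
Lemma~\ref{lem:key} gives $(1+\alpha)V\ge\sum_i\int_0^\infty g_i(c)\,dc$.

If $c=\varphi_i(t)$ with $t>\tau_i$, then $A_i(c)=\{X_i>t\}$, and hence
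\[
g_i(c)=F_i(t)\,\P[B_i,\,X_i>t]+(1-F_i(t))\,\alpha_i .
\]
The substitution $dc=dt/F_i(t)$ therefore gives
\[
\int_{\varphi_i(\tau_i)}^\infty g_i(c)\,dc=\int_{\tau_i}^\infty\P[B_i,\,X_i>t]\,dt+\alpha_i\big(\tau_i-\varphi_i(\tau_i)\big).
\]
If $0\le c<\varphi_i(\tau_i)$, then $\tau_i=m_i$, so $A_i(c)$ has probability one and $g_i(c)=\alpha_i$. Adding this range,
\[
\int_0^\infty g_i(c)\,dc=\alpha_i\tau_i+\int_{\tau_i}^\infty\P[B_i,\,X_i>t]\,dt\ \ge\ \E[X_i\IND[B_i]].
\]
The right sides sum to $\opt$. \qed

\subsection{Proof of Theorem~\ref{thm:pim}}

Couple the order in the definition of $B_i$ with $\pi$. Then, almost surely, $i$ wins exactly on $B_i$. Fix $t\ge0$, and put
\[
Q=\P[X_{\max}\le t],\qquad z_i=\P[B_i,\ X_{\max}\le t],\qquad \lambda_i=\P[B_i,\ X_i>t,\ \alg\le t].
\]
We must show that $\sum_i\lambda_i\le\alpha(1-Q)$. Lemma~\ref{lem:loss} gives $\lambda_i\le r_i(t)z_i$ whenever $F_i(t)>0$.

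\paragraph{Case $Q>0$.}
Let $e_i=Qr_i(t)$. This is the probability that $i$ is the only agent with $X_i>t$. That event is contained in $B_i$ and is disjoint from $\{X_{\max}\le t\}$, so $e_i+z_i\le\alpha$. Also $\sum_ie_i\le1-Q$ and $\sum_iz_i\le Q$. By Lemma~\ref{lem:quad},
\[
\sum_i\lambda_i\le\frac1Q\sum_ie_iz_i\le\alpha(1-Q).
\]

\paragraph{Case $Q=0$.}
Every $z_i$ is zero, so $\lambda_i>0$ implies $F_i(t)=0$. It also implies $\P[b_l\le t]>0$ for all $l\ne i$, because $\alg\in W_i$ when $i$ wins. Suppose that $\lambda_i,\lambda_j>0$ for some $i\ne j$. By independence, all the $b_l$ are at most $t$ with positive probability. On that event $X_i\in W_i$ and $X_j\in W_j$ almost surely, so both agents win, which is impossible. Thus at most one $\lambda_i$ is positive, and it is at most $\P[B_i]\le\alpha$.

\paragraph{Symmetric agents and a fixed order.}
Define $B_i$ using the fixed order. Let $n\ge2$, since the claim is trivial for $n=1$, and let $F=F_i(t)$. If $F=0$, then every $b_j=X_j$ exceeds $t$, so $\alg>t$. Otherwise
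\begin{equation}\label{eq:sym}
\sum_i\lambda_i\le\frac{1-F}{F}\,F^n=(1-F)F^{n-1}\le\frac{1-F^n}{n}.
\end{equation}
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:bne}}

Let $b_j$ be the first-round bid of agent $j$. Agent $i$ cannot affect $W_i=W_i(b_{-i},\pi)$. Whatever he does, his utility is at most
\[
U_i=\max\{y_i(\om):\om\in S_i,\ x(\om)\in W_i\},
\]
where the empty maximum is zero. Truthful play obtains $U_i$ in every realization, so it is dominant.

In a BNE, agent $i$ must therefore obtain $U_i$ almost surely. Since $U_i>0$ exactly when $X_i\in W_i$, he wins almost surely on this event and not otherwise. The rules ensure that $\alg\in W_i$ when he wins. Finally, $b_j$ depends only on the draws and private randomness of agent $j$, and $\pi$ is drawn independently. Hence the outcome conforms. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}

Each active agent has two possible solutions, $\ell$ and $h$. He holds $\{\ell\}$, $\{\ell,h\}$ and $\{h\}$ with probabilities $q_0$, $q_1$ and $q_2$, and holds nothing otherwise. For small $\eps>0$, set
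\[
x(\ell)=y(\ell)=1,\qquad x(h)=q_0/q_1,\qquad y(h)=\eps .
\]

Fix a mechanism, a BNE and an active agent. Let $u$ be his probability of winning when he holds $\{\ell\}$. Let $p_\ell$ and $p_h$ be the probabilities that his $\ell$ and his $h$ are adopted when he holds both. The other agents' draws are independent of his, so imitation gives $p_\ell+\eps p_h\ge u$. Thus $p_h\le1-p_\ell\le1-u+\eps$. His contribution to $\E[\alg]$ is at most
\begin{equation}\label{eq:contrib}
q_0u+q_1+\frac{q_0}{q_1}\big(q_1(1-u+\eps)+q_2\big)=q_0(1+\eps)+q_1+\frac{q_0q_2}{q_1}.
\end{equation}

Suppose first that he has two draws, giving $\ell$ with probability $q$ and $h$ with probability $\eps$, and $\perp$ otherwise. Then $q_0=q(1-\eps)$, $q_1=q\eps$, $q_2=(1-q)\eps$ and $x(h)=(1-\eps)/\eps$. The bound~\eqref{eq:contrib} is at most $1+\eps$.

For part~1, make only agent~1 active, with $q=(\alpha-\eps)/(1-\eps)$. The concentration is exactly $\alpha$, and $\opt\to1+\alpha$ as $\eps\to0$. For part~2, make all agents active, with $q=1$. Then $\E[\alg]\le n(1+\eps)$ and $\opt\to n+1$.

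For the i.i.d.\ version, let each of $k\ge2$ draws be $h$ with probability $\eps$ and $\ell$ otherwise. As $\eps\to0$ we have $q_0\to1$, $q_1\sim k\eps$ and $q_2=\eps^k$. So \eqref{eq:contrib} tends to $1$, while $x(h)\sim1/(k\eps)$ and again $\opt\to n+1$. \qed

\subsection{Proof of Theorem~\ref{thm:myerson}}

Give agent $i$ one draw for each positive point $v$ in the support of $F_i$. It yields a solution of value $v$ with probability $(F_i(v)-F_i(v-))/F_i(v)$, and $\perp$ otherwise. A telescoping product shows that $X_i\sim F_i$. Let $y_i(\om)=1/x(\om)$.

Fix a deterministic dominant-strategy mechanism, the draws of all agents other than $i$, and a level $t$ with $F_i(t)>0$. Let $H$ be the event that $i$ wins and $\alg\le t$. Suppose that $H$ occurs for a set $S_i$ with no value above $t$. Then it still occurs after adding solutions of value above $t$, because the agent can imitate $S_i$ and prefers lower values. His draws above $t$ are independent of the others, so $\P[H\mid X_i\le t]\le\P[H]$. Equivalently,
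\[
\P[H,\ X_i>t]\ \ge\ r_i(t)\,\P[H,\ X_i\le t]=r_i(t)\,\P[i\text{ wins},\ X_i\le t].
\]
Averaging over the other agents' draws gives \eqref{eq:level} with the inequality reversed. The reversed inequality is trivial when $F_i(t)=0$. Integrating over $t$ and summing over $i$,
\[
\E[\alg]\le\sum_i\E[\varphi_i(X_i)\IND[i\text{ wins}]]\le V.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:pimtight}}

\paragraph{Part (1).}
Let agents $2,\dots,n$ hold nothing. Every strategy is optimal for them, so we may fix their strategies across all instances. We use the given dominant strategies if there are any, and arbitrary pure strategies otherwise. Agent~1 best-responds.

Fix $\eps\in(0,\alpha)$ and put $q=\alpha-\eps$. For $j\ge0$, let $\om_j$ have $x(\om_j)=\eps^{-2j}$ and $y_1(\om_j)=\eps^j$. Let $u_j$ be the largest probability with which agent~1 can win when he holds $\{\om_j\}$. It does not depend on the instance. The instance in which he holds $\om_j$ with probability $\alpha$, and nothing otherwise, shows that $u_j\ge\rho$.

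Now let him hold $\om_j$ with probability $q$ and, independently, $\om_{j+1}$ with probability $\eps$. The concentration is at most $\alpha$. By imitation, when he holds both, $\om_{j+1}$ is adopted with probability at most $1-u_j+\eps$. We have $\opt\ge\eps\,x(\om_{j+1})$, and so $x(\om_j)\le\eps\,\opt$. Therefore
\[
\rho\le(1-q)u_{j+1}+q(1-u_j)+2\eps .
\]
Average over $j<m$, and let $m\to\infty$ along a subsequence on which the average of the $u_j$ converges to some $\bar u\in[\rho,1]$. This gives
\[
\rho\le q+(1-2q)\bar u+2\eps .
\]
If $q\le1/2$, then $\rho\le1-q+2\eps$. If $q>1/2$, then $2q\rho\le q+2\eps$, so $\rho\le1/2+2\eps$. For a deterministic mechanism with $\rho>0$, every $u_j$ equals $1$, and $\rho\le1-q+2\eps$ for all $q$. Letting $\eps\to0$ proves the claims.

\paragraph{Part (2).}
Let $x(\ell)=y(\ell)=1$. A mechanism with a positive guarantee must let some agent $i$ win when every agent holds $\{\ell\}$. Now give each agent $\ell$ surely and, with probability $\eps$, a solution $h$ with $x(h)=\eps^{-2}$ and $y(h)=1/2$. If only agent $i$ holds $h$, he can imitate $\{\ell\}$, so $h$ is not adopted. Hence $\E[\alg]\le1+(n-1)/\eps$, whereas $\opt\ge(1-(1-\eps)^n)/\eps^2\sim n/\eps$. Let $\eps\to0$. \qed

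\subsection{Proof of Theorem~\ref{thm:single}}

Let $n\ge5$, $T=\ln n$ and $q=3T/n<1$. Each agent holds $\ell$ with probability $q$ and, independently, $h$ with probability $\eps$, where
\[
x(\ell)=y(\ell)=1,\qquad x(h)=\frac{T}{n\eps},\qquad y(h)=\eps .
\]
Then $\opt\le T+1$, and $\opt\to T+1-(1-q)^n\ge T+1-n^{-3}$ as $\eps\to0$.

Fix a mechanism and a BNE. Let $u_i$ be the probability that agent $i$ wins if he submits $\ell$, and let $m$ be the number of agents with $u_i>\eps$. These $m$ agents submit $\ell$ whenever they hold it. So some $h$ is adopted with probability at most $\eps(n-mq)$, and some $\ell$ is adopted with probability at most $1-(1-q)^m+n\eps$. Uniformly over mechanisms and equilibria,
\[
\opt-\E[\alg]\ \ge\ (1-q)^m+\frac{Tmq}{n}-n^{-3}-\eta(\eps),
\]
where $\eta(\eps)\to0$ as $\eps\to0$ with $n$ fixed. Choose $\eps$ so that $\eta(\eps)\le n^{-3}$.

Put $\mu=mq/(1-q)$ and $s=(1-q)T/n$. Since $(1-q)^m\ge e^{-\mu}$,
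\[
(1-q)^m+\frac{Tmq}{n}\ \ge\ e^{-\mu}+s\mu\ \ge\ s\Big(1+\ln\frac1s\Big)\ \ge\ s\,(1+T-\ln T).
\]
The middle step minimizes over real $\mu$. Finally, $T(1+T-\ln T)/(T+1)\ge T-\ln T$, so
\[
1-\frac{\E[\alg]}{\opt}\ \ge\ \frac{(1-q)(T-\ln T)}{n}-2n^{-3}=\frac{\ln n-\ln\ln n-o(1)}{n}.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:threshold}}

Put $\tau=\opt/(n+1)$ and $N=\P[X_{\max}\le\tau]$. For $t>\tau$, put $Q=\P[X_{\max}\le t]$. We claim that
\begin{equation}\label{eq:claim}
\P[X_{\max}>t,\ \alg\le t]\ \le\ \frac{(1-N)(1-Q)}{n}.
\end{equation}
Given the claim, note that $\alg>\tau$ with probability $1-N$, and that $\E[(X_{\max}-\tau)^+]\ge\opt-\tau=n\tau$. Hence
\[
\E[\alg]\ \ge\ \tau(1-N)+\Big(1-\frac{1-N}{n}\Big)n\tau=n\tau .
\]

\paragraph{Symmetric agents.}
If $Q=0$, then $N=0$. In that case \eqref{eq:claim} is trivial for $n=1$, and for $n\ge2$ its left side vanishes because all bids exceed $t$. If $Q>0$, summing \eqref{eq:loss} over the agents bounds the left side by $r_1(t)(Q-N)\le r_1(t)Q(1-N)$. The last inequality in \eqref{eq:sym} gives $r_1(t)Q\le(1-Q)/n$.

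\paragraph{Shuffled model.}
Truthful play is still dominant, since the argument of Lemma~\ref{lem:bne} applies to each realization. Suppose that $X_{\max}>t\ge\alg$. Then the pool has draws of value above $t$ and draws of value in $(\tau,t]$. Moreover, the leader owns all draws in the first group and the highest-ranked draw in the second. Given the values, the owners of the two groups are independent and uniform, so this has probability at most $1/n$.

It remains to bound the probability that both groups are nonempty by $(1-Q)(1-N)$. For $Q=0$ this bound equals $1$. For $Q>0$, inequality~\eqref{eq:neg}, applied to the whole pool with $J=(\tau,t]$, gives the bound $(1-Q)(Q-N)/Q\le(1-Q)(1-N)$. \qed

\end{document}
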